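\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\op}{\operatorname}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\WW}{\mathscr{W}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\csp}{\op{c}_2^{\op{sp}}}
\newcommand{\Bil}{\op{Bil}}

\begin{document}

\title[Stable classification of quadratic forms]{On the stable classification of quadratic forms over low-dimensional schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{11E81, 19G12 (14C15)}
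\keywords{quadratic forms, spin torsors, second Chern class, algebraic surgery}

\begin{abstract}
Wendt proved, using $\mathbb{A}^1$-homotopy theory, that rationally hyperbolic quadratic forms with a spin lift over a smooth affine scheme of dimension at most $3$ are stably classified by a second Chern class. We give a short proof which needs only linear algebra with chain complexes and classical facts about $\op{K}_0$ and Chow groups. It works over every field of characteristic different from $2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is concerned with quadratic forms over a smooth affine scheme $X$ which are split at the generic point. The hyperbolic forms of vector bundles are the basic examples. One would like to know if there are others, and how much of a vector bundle is remembered by its hyperbolic form once hyperbolic planes may be added freely. For forms with a spin lift in dimension $\leq 3$, the answer is the main theorem of \cite{wendt}: all that remains is a second Chern class.

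The proof in \cite{wendt} runs through $\mathbb{A}^1$-homotopy theory. It combines the representability theorem for torsors, obstruction theory, and the computation in \cite{octonion} of the first three homotopy sheaves of the classifying spaces of spin groups. The last of these sheaves is indecomposable $\op{K}_3$. The sporadic isomorphisms are then used to pass from torsors to forms.

Our aim is to show that none of this is needed. We work directly with the hyperbolic map $\Hyp\colon\op{K}_0(A)\to\op{GW}(A)$, and prove three things about it. Its image contains all rationally hyperbolic forms of even rank. It annihilates the points of codimension $3$. It loses no information in codimension $2$. The first two statements come from one explicit modification of self-dual complexes, and the third is a three-line computation with Chern classes. Writing $S_n$ for the split form of rank $n$, the result is as follows.

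\begin{theorem}
\label{thm:main}
Let $X=\op{Spec}A$ be a smooth connected affine scheme of dimension $\leq 3$ over a field $k$ of characteristic $\neq 2$. Consider rationally hyperbolic quadratic forms $(\PP,\phi)$ of rank $n$ over $A$ which admit a spin lift.
\begin{enumerate}
\item For each such form there is a projective module $\EE$ with trivial determinant, of some rank $m$, such that
\[
[\PP,\phi]-[S_n]=[\Hyp(\EE)]-[S_{2m}]\quad\textrm{in }\op{GW}(A).
\]
The class $\csp(\PP,\phi):=\op{c}_2(\EE)\in\op{CH}^2(X)$ is independent of the choice of $\EE$.
\item Two such forms of the same rank are stably isometric if and only if they have the same class $\csp$. In particular, $(\PP,\phi)$ is stably trivial if and only if $\csp(\PP,\phi)=0$.
\item If $n\geq 6$, every element of $\op{CH}^2(X)$ is the class of such a form.
\end{enumerate}
\end{theorem}

This is the precise content of \cite[Theorem 1.1]{wendt}, without the assumption made there that $k$ be infinite and perfect. The class $\csp$ is the second Chern class of spin torsors for which that theorem is proved, cf.\ Remark~\ref{rem:compare}. A word of caution on its normalization is necessary. The introduction of \cite{wendt} describes the invariant as the second Chern class of the underlying projective module, but in fact $\op{c}_2(\PP)=2\csp(\PP,\phi)$. Hence $\op{c}_2(\PP)$ is a complete stable invariant exactly when $\op{CH}^2(X)$ has no $2$-torsion. Example~\ref{ex:conic} shows that it is not complete in general.

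The proof of the theorem ends in Section~\ref{sec:stable}. Its inputs are the structure of the spin covering, Grothendieck's description of $\op{CH}^2$ in terms of $\op{K}_0$, duality over regular local rings, and the Chow groups of a cellular variety. Part (3) also uses Serre's splitting theorem. Section~\ref{sec:torsors} is a complement, in which classical cancellation yields the bijection $\op{H}^1_{\op{Nis}}(X,\op{Spin}(n))\cong\op{CH}^2(X)$ for $n\geq 7$ of \cite[Section 5.1]{wendt}.

Finally, the ideas we use have a history. The modification of complexes is a strict version of Ranicki's algebraic surgery \cite{ranicki}, cf.\ also the sublagrangian construction of Balmer \cite{balmer}. The statement about the image of $\Hyp$ is a theorem of Ojanguren \cite{ojanguren} and Pardon \cite{pardon}. We prove it from scratch, by an induction which is a hands-on form of the argument of Balmer and Walter \cite{BW}. The closest precedent for the overall strategy is Fasel's computation of the symplectic $\op{K}_0$ of a threefold \cite[Proposition 3.1]{fasel}, which uses the Gersten--Grothendieck--Witt spectral sequence. Chern classes of maximal isotropic subbundles were compared by Edidin and Graham \cite{EG}, and a half of the second Chern class for spin torsors appears in \cite{EKLV}. What is contributed here is the direct argument, which avoids higher K-theory as well as localization and d\'evissage theorems.

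\subsection*{Conventions}
Throughout, $k$ and $X=\op{Spec}A$ are as in Theorem~\ref{thm:main}, and $K$ is the fraction field of $A$. A disconnected scheme can be treated one component at a time. Modules are finitely generated, and quadratic forms are non-singular forms on projective modules. Torsors are taken in the \'etale topology unless indicated otherwise.

\section{Preliminaries on quadratic forms}
\label{sec:prelims}

We fix terminology and collect two standard facts; a general reference is \cite{knus}. Since $2$ is invertible, we identify a quadratic form with its polar bilinear form, and we usually write $\PP$ for $(\PP,\phi)$. The hyperbolic form $\Hyp(\EE)$ of a projective module $\EE$ is $\EE\oplus\EE^\vee$ with $\phi(x,\xi)=\xi(x)$. The \emph{split forms} are $S_{2m}=\Hyp(A^m)$ and $S_{2m+1}=S_{2m}\perp\langle 1\rangle$. We denote their groups by $\op{O}(n)$, $\op{SO}(n)$ and $\op{Spin}(n)$.

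\begin{definition}
Let $\PP$ be a quadratic form of rank $n$, even or odd.
\begin{itemize}
\item It is \emph{rationally hyperbolic} if $\PP\otimes_AK$ is isometric to $S_n\otimes_AK$.
\item It \emph{admits a spin lift} if its $\op{O}(n)$-torsor is induced from a $\op{Spin}(n)$-torsor.
\item It is \emph{stably isometric} to $\PP'$ if $\PP\perp S_{2r}\cong\PP'\perp S_{2r}$ for some $r$, and \emph{stably trivial} if it is stably isometric to $S_n$.
\end{itemize}
\end{definition}

The Grothendieck group of quadratic forms under orthogonal sum is denoted by $\op{GW}(A)$. The hyperbolic construction defines a homomorphism $\Hyp\colon\op{K}_0(A)\to\op{GW}(A)$, and $\Hyp(\EE^\vee)\cong\Hyp(\EE)$. A \emph{lagrangian} of $\PP$ is a direct summand which equals its orthogonal.

\begin{lemma}
\label{lem:basic}
A form with a lagrangian $\EE$ is isometric to $\Hyp(\EE)$. Two forms have the same class in $\op{GW}(A)$ if and only if they are stably isometric.
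\end{lemma}

\begin{proof}
Any complement of $\EE$ is identified with $\EE^\vee$ by the form. Its inclusion can be corrected by a map $\EE^\vee\to\EE$ so as to become totally isotropic, because $2$ is invertible. This gives the first claim. It follows that $\PP\perp-\PP\cong\Hyp(\PP)$, so every form is an orthogonal summand of some $S_{2r}$. This gives the second.
\end{proof}

The spin condition will only be used through the following criterion.

\begin{lemma}
\label{lem:spin}
Let $\EE$ be a vector bundle of rank $m$ on a connected $k$-scheme $Y$. Then $\Hyp(\EE)$ admits a spin lift if and only if $\det\EE$ is a square in $\op{Pic}(Y)$.
\end{lemma}

\begin{proof}
The $\op{O}(2m)$-torsor of $\Hyp(\EE)$ has two reductions to $\op{SO}(2m)$. They are interchanged by conjugation with a reflection, and this automorphism lifts to $\op{Spin}(2m)$. It therefore suffices to consider the reduction induced from $\EE$ along $\op{GL}_m\subset\op{SO}(2m)$. On the diagonal torus, the spin covering adjoins a square root of the product of the coordinates, so its restriction to $\op{GL}_m$ is the covering $\{(g,t)\mid\det g=t^2\}$. The obstruction to lifting is thus the Kummer class of $\det\EE$ in $\op{H}^2_{\et}(Y,\mu_2)$. This class vanishes if and only if $\det\EE$ is a square.
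\end{proof}

\section{Recollections on \texorpdfstring{$\op{K}_0$}{K0} and duality}
\label{sec:recollections}

Since $A$ is regular, every module has a finite projective resolution and hence a class in $\op{K}_0(A)$. Let $F^p\subset\op{K}_0(A)$ be the subgroup generated by the classes $[A/\pp]$ of the primes of height $\geq p$. The following is due to Grothendieck, cf.\ \cite[Examples 15.1.5 and 15.3.6]{fulton}.

\begin{proposition}
\label{prop:k0}
The group $F^2$ consists of the classes of rank $0$ with trivial determinant. The second Chern class induces an isomorphism $F^2/F^3\cong\op{CH}^2(X)$.
\end{proposition}

By a \emph{complex} we will always mean a bounded cochain complex of projective modules. We write $|x|$ for the degree of a homogeneous element and put $\chi(B)=\sum_i(-1)^i[B^i]\in\op{K}_0(A)$. The \emph{support} of a complex is the support of its cohomology. The dual complex $B^\vee$ has $\op{Hom}(B^{-i},A)$ in degree $i$, with differential $d\xi=-(-1)^{|\xi|}\xi\circ d$.

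\begin{lemma}
\label{lem:duality}
Let $R$ be a regular local ring of dimension $p$, and let $M$ be a complex over $R$ whose cohomology has finite length. There are natural isomorphisms
\[
\op{H}^i(M^\vee)\cong\op{Ext}^p_R(\op{H}^{p-i}(M),R),
\]
and $\op{H}^i(M^\vee)$ has the same length as $\op{H}^{p-i}(M)$.
\end{lemma}

\begin{proof}
Let $\kappa$ be the residue field. The Koszul resolution shows that $\op{Ext}^q_R(\kappa,R)$ is $\kappa$ for $q=p$ and zero otherwise. So on modules of finite length, $\op{Ext}^q_R(-,R)$ vanishes for $q\neq p$, while $\op{Ext}^p_R(-,R)$ is exact and preserves length. The claim follows by truncating $M$, or from the hyper-Ext spectral sequence.
\end{proof}

\section{Surgery on symmetric complexes}
\label{sec:surgery}

In this section we enlarge the class of quadratic forms to include self-dual complexes, and describe a way of modifying these which changes their class only by a hyperbolic element.

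\subsection{Symmetric complexes}

For a complex $B$, let $\Bil^r(B)$ be the module of bilinear forms $\beta\colon B\times B\to A$ which vanish on $B^i\times B^j$ unless $i+j+r=0$. Put
\[
\delta\beta(x,y)=\beta(dx,y)+(-1)^{|x|}\beta(x,dy),\qquad
\beta^{\op{t}}(x,y)=(-1)^{|x||y|}\beta(y,x).
\]
With the differential $\delta$, the complex $\Bil(B)$ is $(B\otimes B)^\vee$ up to signs, and transposition is dual to the flip of the two factors. It is therefore the direct sum of the subcomplexes $\Bil_+(B)$ and $\Bil_-(B)$ on which transposition is $+1$ and $-1$, respectively.

\begin{definition}
A \emph{symmetric complex} is a complex $C$ with a cocycle $\langle-,-\rangle\in\Bil^0_+(C)$ such that $x\mapsto\langle x,-\rangle$ is an isomorphism $C\cong C^\vee$. Then $C^0$ is a quadratic form, and we set
\[
[C]=[C^0]+\sum_{i>0}(-1)^i[\Hyp(C^i)]\in\op{GW}(A).
\]
\end{definition}

A quadratic form is a symmetric complex concentrated in degree $0$, with its usual class.

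\begin{lemma}
\label{lem:acyclic}
If the symmetric complex $C$ is acyclic, then $[C]=0$.
\end{lemma}

\begin{proof}
The complex is split exact, so $\EE=dC^{-1}$ is a direct summand of $C^0$. Its orthogonal is $\ker(d\colon C^0\to C^1)=\EE$. Hence $C^0\cong\Hyp(\EE)\cong\Hyp(\EE^\vee)$ and $C^0/\EE\cong\EE^\vee$. Now apply $\Hyp$ to the relation in $\op{K}_0(A)$ given by the exact sequence $0\to\EE^\vee\to C^1\to C^2\to\cdots$.
\end{proof}

\subsection{The surgery construction}

Let $C$ be a symmetric complex and $B$ a complex. Let $f\colon B\to C$ be a map of degree $1$ with $df+fd=0$. The form
\[
\theta_f(b,b')=(-1)^{|b|}\langle fb,fb'\rangle
\]
is then a cocycle in $\Bil^2_-(B)$. Its class is the obstruction to the following construction.

\begin{proposition}
\label{prop:surgery}
Assume that $\eta\in\Bil^1_-(B)$ satisfies $\theta_f+\delta\eta=0$. Extend the form of $C$ to $C'=B\oplus C\oplus B^\vee$ by making $B$ and $B^\vee$ totally isotropic and orthogonal to $C$, with $\langle\xi,b\rangle=(-1)^{|b|}\langle b,\xi\rangle=\xi(b)$. For $b\in B$, $c\in C$ and $\xi\in B^\vee$, put
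\[
Db=db+fb+\eta(b,-),\qquad Dc=dc-(-1)^{|c|}\langle c,f(-)\rangle,\qquad D\xi=d\xi.
\]
Then $(C',D)$ is a symmetric complex, and $[C']=[C]+\Hyp(\chi(B))$.
\end{proposition}

\begin{proof}
The form on $C'$ is graded symmetric and non-singular. We have to check the identities
\[
\langle Dx,y\rangle+(-1)^{|x|}\langle x,Dy\rangle=0\qquad\textrm{and}\qquad\langle Dx,Dy\rangle=0,
\]
which together imply $D^2=0$. Interchanging $x$ and $y$ changes each left side at most by a sign. If $x$ and $y$ both lie in $C\oplus B^\vee$, the identities reduce to those for $C$. So we may take $y=b'\in B$. We will use that $\eta(b,b')=-\eta(b',b)$, since of two degrees with sum $-1$ one is even.

The first identity holds for $x=\xi$ and $x=c$ by the definitions of $D\xi$ and $Dc$. For $x=b$ it reads $\eta(b,b')+\eta(b',b)=0$. For the second identity, we compute
\begin{align*}
\langle D\xi,Db'\rangle&=\pm\xi(ddb')=0,\\
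\langle Dc,Db'\rangle&=\langle dc,fb'\rangle-(-1)^{|c|}\langle c,fdb'\rangle=-(-1)^{|c|}\langle c,(df+fd)b'\rangle=0,\\
\langle Db,Db'\rangle&=\langle fb,fb'\rangle+\eta(b,db')+(-1)^{|b|}\eta(db,b')=(-1)^{|b|}(\theta_f+\delta\eta)(b,b')=0.
\end{align*}
The formula for $[C']$ follows from $(C')^0=C^0\perp\Hyp(B^0)$ and $(C')^i=B^i\oplus C^i\oplus(B^{-i})^\vee$.
\end{proof}

Note that $B^\vee\subset C\oplus B^\vee\subset C'$ is a filtration by subcomplexes, with graded pieces $B^\vee$, $C$ and $B$.

\subsection{Forms on the resolution of a point}

We will apply the construction to the following complexes. For a prime $\pp$ and an integer $j$, let $B(\pp,j)$ be a finite projective resolution of $A/\pp$, shifted so that its cohomology lies in degree $j$.

\begin{lemma}
\label{lem:point}
Let $\pp$ have height $p$ and residue field $\kappa$, and put $B=B(\pp,j)$. Then $\op{H}^r(\Bil_-(B))_\pp=0$ for $r<p-2j$. For $r=p-2j$, this module is $0$ if $j$ is even and $\kappa$ if $j$ is odd.
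\end{lemma}

\begin{proof}
The cohomology of $(B\otimes B)_\pp$ has finite length and lies in degrees $\leq 2j$. In degree $2j$ it is $\kappa\otimes\kappa=\kappa$, generated by a class $b\otimes b$ with $|b|=j$, so the flip acts on it by $(-1)^j$. By Lemma~\ref{lem:duality}, the cohomology of $\Bil(B)_\pp$ vanishes below degree $p-2j$. In that degree it is $\kappa$, with transposition acting by $(-1)^j$.
\end{proof}

\section{Stable results on quadratic forms}
\label{sec:stable}

We now prove the three statements about the hyperbolic map announced in the introduction, and deduce the theorem.

\subsection{The image of the hyperbolic map}

The idea is to remove the cohomology of a symmetric complex by surgery, one composition factor at a time.

\begin{proposition}
\label{prop:image}
The class of a rationally hyperbolic form $\PP$ of even rank lies in the image of $\Hyp\colon\op{K}_0(A)\to\op{GW}(A)$.
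\end{proposition}

\begin{proof}
Call a symmetric complex $C$ \emph{admissible} if $C\otimes_AK$ is acyclic and $[C]-[\PP]$ lies in the image of $\Hyp$. Admissible complexes exist. Indeed, choose $f\colon A^m\to\PP$ sending the standard basis to a basis of a lagrangian of $\PP\otimes_AK$. Place $A^m$ in degree $-1$ and apply Proposition~\ref{prop:surgery} with $\eta=0$. The resulting complex $A^m\to\PP\to(A^m)^\vee$ is admissible.

Let $Z\subset X$ be minimal among the supports of admissible complexes. By Lemma~\ref{lem:acyclic} it suffices to show that $Z$ is empty. Suppose it is not, and let $\pp$ be a generic point of $Z$, with residue field $\kappa$. Its height $p$ satisfies $1\leq p\leq 3$. Among the admissible complexes with support $Z$, choose $C$ such that the total length $\ell$ of $\op{H}^*(C)_\pp$ is minimal.

Let $j+1$ be the lowest degree in which $C_\pp$ has cohomology. Since $C\cong C^\vee$, Lemma~\ref{lem:duality} shows that there is also cohomology in degree $p-j-1$. Therefore
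\[
p-2j\geq 2.
\]
Put $B=B(\pp,j)$ and choose an embedding $\kappa\hookrightarrow\op{H}^{j+1}(C)_\pp$. As $C_\pp$ has no cohomology in lower degrees, the embedding is induced by a map $f\colon B_\pp\to C_\pp$ of degree $1$ with $df+fd=0$. After multiplying by an element of $A\setminus\pp$, we can assume that $f$ is defined over $A$.

We have $\op{H}^2(\Bil_-(B))_\pp=0$ by Lemma~\ref{lem:point}: either $p-2j>2$, or $p-2j=2$, and the latter forces $p=2$ and $j=0$. So the class of $\theta_f$ is annihilated by some $s\in A\setminus\pp$. Replacing $f$ by $sf$, we can assume that $\theta_f=-\delta\eta$ with $\eta\in\Bil^1_-(B)$. Proposition~\ref{prop:surgery} now produces a complex $C'$. Its support is contained in $Z$, because this holds for $B$, $C$ and $B^\vee$. In particular, $C'$ is admissible.

Localize at $\pp$ and put $Q=C'/B^\vee$. The connecting map of $0\to C\to Q\to B\to 0$ is the injection $\kappa\to\op{H}^{j+1}(C)$ induced by $f$. Hence $\op{H}^j(Q)=0$, and $\op{H}^*(Q)$ has length $\ell-1$. The cohomology of $B^\vee$ is concentrated in degree $p-j\neq j$, so $\op{H}^j(C')=0$. By duality, $\op{H}^{p-j}(C')=0$ as well. Thus $\op{H}^*(B^\vee)\to\op{H}^*(C')$ is zero, and $\op{H}^*(C')$ embeds in $\op{H}^*(Q)$. Its length is then less than $\ell$, contradicting the choice of $Z$ and $C$.
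\end{proof}

\subsection{The kernel of the hyperbolic map}

The points of codimension $3$ are dealt with by a surgery on the zero complex.

\begin{proposition}
\label{prop:points}
The hyperbolic map vanishes on $F^3$.
\end{proposition}

\begin{proof}
Let $\mm$ be a prime of height $3$, necessarily maximal. Put $\kappa=A/\mm$ and $B=B(\mm,1)$. By Lemma~\ref{lem:point}, there is a cocycle $\eta\in\Bil^1_-(B)$ which is not a coboundary. Apply Proposition~\ref{prop:surgery} with $C=0$. The resulting complex $C'$ is an extension of $B$ by $B^\vee$. Both of these are shifted projective resolutions of $\kappa$, and the connecting map
\[
\kappa\cong\op{H}^1(B)\to\op{H}^2(B^\vee)\cong\kappa
\]
is induced by $b\mapsto\eta(b,-)$. If it were zero, this map of resolutions would be null-homotopic. But a null-homotopy is the same as a form $\beta$ with $\delta\beta=\eta$. So the connecting map is an isomorphism and $C'$ is acyclic. By Lemma~\ref{lem:acyclic}, we get $0=[C']=\Hyp(\chi(B))=-\Hyp([A/\mm])$.
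\end{proof}

To see that nothing else in $F^2$ is annihilated, we pass to a universal example, where it is possible to divide by $2$.

\begin{proposition}
\label{prop:chern}
Let $\EE$ be a projective module with trivial determinant. If $\Hyp(\EE)\cong S_{2m}$, then $\op{c}_2(\EE)=0$.
\end{proposition}

\begin{proof}
Let $Y$ be the $k$-variety of ordered pairs of complementary lagrangians in $S_{2m}$, and let $\WW$ be the first tautological bundle. The isometry defines a morphism $X\to Y$ along which $\WW$ pulls back to $\EE$. We replace $Y$ by the connected component containing the image.

Forgetting the second lagrangian makes $Y$ an affine bundle over a component of the lagrangian Grassmannian, which has a Bruhat decomposition into affine spaces. Chow groups are invariant under affine bundles, and those of a smooth projective variety with such a decomposition are free abelian, cf.\ \cite[Sections 52 and 66]{EKM}. So $\op{CH}^2(Y)$ is torsion-free.

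On $Y$ we have $\Hyp(\WW)\cong S_{2m}$. Lemma~\ref{lem:spin} gives $\op{c}_1(\WW)=2\mu$ for some $\mu\in\op{CH}^1(Y)$, and the Whitney formula gives
\[
0=\op{c}_2(\WW\oplus\WW^\vee)=2\op{c}_2(\WW)-\op{c}_1(\WW)^2=2\bigl(\op{c}_2(\WW)-\mu\op{c}_1(\WW)\bigr).
\]
Hence $\op{c}_2(\WW)=\mu\op{c}_1(\WW)$. Pulling back to $X$, where $\op{c}_1(\EE)=0$, proves the claim.
\end{proof}

\subsection{Proof of the theorem}

We first show that for $x\in F^2$,
\begin{equation}
\label{eq:kernel}
\Hyp(x)=0\quad\Longleftrightarrow\quad\op{c}_2(x)=0.
\end{equation}
If $\op{c}_2(x)=0$, then $x\in F^3$ by Proposition~\ref{prop:k0}, and Proposition~\ref{prop:points} applies. Conversely, suppose $\Hyp(x)=0$ and write $x=[\EE]-[A^m]$. After adding a free module to $\EE$, we have $\Hyp(\EE)\cong S_{2m}$ by Lemma~\ref{lem:basic}, and Proposition~\ref{prop:chern} applies.

Now let $\PP$ be as in the theorem. We claim that $[\PP]-[S_n]=\Hyp(x)$ for some $x\in F^2$. If $n$ is odd, we can replace $\PP$ by $\PP\perp\langle-1\rangle$. This preserves the hypotheses and the class in question, since $S_n\perp\langle-1\rangle\cong S_{n+1}$. So let $n$ be even. By Proposition~\ref{prop:image} and Lemma~\ref{lem:basic}, there is an isometry $\PP\perp S_{2r}\cong\Hyp(\EE')$ for some $r$ and some projective module $\EE'$. This form admits a spin lift, so $\det\EE'\cong\LL^{\otimes 2}$ by Lemma~\ref{lem:spin}. The class
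\[
x=[\EE']-[A^{r+n/2}]-[\LL]+[\LL^\vee]
\]
has rank $0$ and trivial determinant. It satisfies $\Hyp(x)=[\PP]-[S_n]$ because $\Hyp(\LL)\cong\Hyp(\LL^\vee)$.

Writing $x=[\EE]-[A^m]$ gives the existence statement in (1). As $\op{c}_2$ is additive on $F^2$, the equivalence \eqref{eq:kernel} says that $\Hyp(x)$ and $\op{c}_2(x)$ determine each other. One direction is the independence statement in (1), and both together give (2), by Lemma~\ref{lem:basic}.

For (3), Proposition~\ref{prop:k0} shows that every element of $\op{CH}^2(X)$ is $\op{c}_2(\EE)$ for some $\EE$ with trivial determinant. By Serre's theorem \cite{serre}, a projective module of rank $>\dim X$ splits off a free summand of rank $1$, so we can take $\EE$ of rank $3$. The form $\Hyp(\EE)\perp S_{n-6}$ is rationally hyperbolic, admits a spin lift by Lemma~\ref{lem:spin}, and has the required class. \qed

\section{From quadratic forms to spin torsors}
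\label{sec:torsors}

The proof of Theorem~\ref{thm:main} is complete. In this section we add the unstable consequence in rank $\geq 7$, and compare $\csp$ with the other classes mentioned in the introduction.

\subsection{The stable range}

We use two further classical results. The first is Roy's cancellation theorem \cite[Theorem 8.1]{roy}: if a form over $A$ has an orthogonal summand $\Hyp(\EE)$ with $\op{rk}\EE>\dim X$, then every form stably isometric to it is isometric to it. The second is Zorn's construction, cf.\ \cite[Section 2.1]{octonion}: if $\EE$ has rank $3$ and trivial determinant, then $N=\Hyp(\EE\oplus A)$ is the norm form of an octonion algebra. If $u,v\in N$ have the same unit norm, then $a=vu^{-1}$ has norm $1$, and left multiplication $\lambda_a$ is an isometry of $N$ taking $u$ to $v$.

\begin{proposition}
\label{prop:torsors}
For $n\geq 7$, a rationally hyperbolic form of rank $n$ admitting a spin lift is determined up to isometry by $\csp$, and it is induced from exactly one isomorphism class of $\op{Spin}(n)$-torsors. Consequently, there is a bijection
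\[
\csp\colon\op{H}^1_{\op{Nis}}(X,\op{Spin}(n))\xrightarrow{\cong}\op{CH}^2(X).
\]
\end{proposition}

\begin{proof}
Let $\PP$ be such a form. Choose $\EE$ of rank $3$ with trivial determinant and $\op{c}_2(\EE)=\csp(\PP)$, and put $\PP_0=\Hyp(\EE)\perp S_{n-6}$. By Theorem~\ref{thm:main}, $\PP$ is stably isometric to $\PP_0$. For $n\geq 8$, Roy's theorem gives $\PP\cong\PP_0$. For $n=7$, it gives $\PP\perp\langle-1\rangle\cong\PP_0\perp\langle-1\rangle\cong N$. Then $\PP$ and $\PP_0$ are the orthogonals of two vectors $u,v\in N$ of norm $-1$, and $\lambda_{vu^{-1}}$ carries one onto the other.

Since $\PP_0$ has a reflection, its two orientations give isomorphic $\op{SO}(n)$-torsors. By the cohomology sequence of the spin covering, it remains to show that the spinor norm $\op{SO}(\PP_0)(A)\to\op{H}^1_{\et}(X,\mu_2)$ is surjective. The target is the group of quadratic forms $\Lambda$ of rank $1$. It injects into $K^\times/(K^\times)^2$ because $X$ is normal, so spinor norms can be computed over $K$.

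Let $n\geq 8$, and let $\LL$ be the module underlying $\Lambda$. By Serre's theorem, $\LL$ is a direct summand of $\EE\oplus A$. Hence $\Hyp(\LL)\cong\Lambda\perp-\Lambda$ is an orthogonal summand of $\PP_0$, and so is $\langle 1\rangle$. The product of the reflections in $\Lambda$ and $\langle 1\rangle$ has spinor norm $\Lambda$.

For $n=7$, the previous case provides $g\in\op{SO}(N)(A)$ with spinor norm $\Lambda$. Choose $a$ of norm $1$ such that $\lambda_ag$ fixes $v$, and so restricts to an isometry of $\PP_0$. It suffices to see that $\lambda_a$ has trivial determinant and spinor norm. Over $K$, the elements of norm $1$ form the quadric $\sum_{i=1}^4x_iy_i=1$, an affine bundle over $\mathbb{A}^4\setminus\{0\}$. This is connected, with constant units and trivial Picard group, so all its $\mu_2$-torsors come from $K$. The determinant and the spinor norm of $\lambda_a$ are therefore independent of $a$, and they are trivial for $a=1$.

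Finally, a Nisnevich-locally trivial torsor is trivial over $K$, so its form is rationally hyperbolic. Conversely, the spin lift of $\PP_0$ is induced from an $\op{SL}_3$-torsor, so it is even Zariski-locally trivial. The bijection now follows from Theorem~\ref{thm:main}.
\end{proof}

\subsection{Comparison of Chern classes and an example}

\begin{remark}
\label{rem:compare}
The invariant used in \cite[Section 5]{wendt} is a lifting class in $\op{H}^2_{\op{Nis}}(X,\mathbf{K}^{\op{M}}_2)\cong\op{CH}^2(X)$. It is unchanged by stabilization, and for a torsor under $\op{Spin}(6)\cong\op{SL}_4$ it is the second Chern class of the associated bundle of rank $4$. On the torsor induced from the $\op{SL}_3$-torsor of $\EE$, whose form is $\Hyp(\EE)$, it thus has the value $\op{c}_2(\EE)$. We have just seen that all Nisnevich-locally trivial spin torsors of rank $\geq 7$ are obtained from these by stabilization. So that invariant equals $\csp$.
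\end{remark}

On the other hand, forgetting the forms in Theorem~\ref{thm:main}(1) and using $\op{c}_1(\EE)=0$, we find
\[
\op{c}_2(\PP)=\op{c}_2(\EE\oplus\EE^\vee)=2\csp(\PP,\phi).
\]
The factor $2$ can make a difference already on a surface.

\begin{example}
\label{ex:conic}
Let $X\subset\mathbb{P}^2_{\mathbb{R}}$ be the complement of the conic without real points. All closed points of the conic have degree $2$, so $\op{CH}^2(X)\cong\mathbb{Z}/2\mathbb{Z}$, generated by the square of the hyperplane class $h$. For $\EE=\mathscr{O}(1)\oplus\mathscr{O}(-1)$, we have $\csp(\Hyp(\EE))=-h^2\neq 0$. Hence $\Hyp(\EE)$ is a rationally hyperbolic form with a spin lift which is not stably trivial. Nevertheless, its underlying module has trivial second Chern class, and is even stably free by Proposition~\ref{prop:k0}.
\end{example}

\end{document}
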